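# Asymptotically Exact Quasiparticle Dispersions and Lifetimes on the BEC Side of the Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the normal-state spectral density of a homogeneous Fermi gas by a controlled expansion in $k_Fa>0$, using the exact atom-dimer and dimer-dimer amplitudes. We obtain closed forms for the widths of both quasiparticle branches. At the Fermi wave vector and 10% above the condensation temperature, the upper branch has width $1.0\,(k_Fa)^2E_F$. The non-self-consistent T-matrix approximation makes this width exponentially small, and the self-consistent one makes it five times too large. The lower branch has width $0.86\,(1+0.12\,k_Fa)E_F$. Its maximum lies at nonzero wave vector for all $T>2.88\,T_c$, although there is no Fermi surface. At $T_c$, where perturbation theory diverges, we find the leading logarithm of the width at the bottom of the upper branch, $0.42\,(k_Fa)^2E_F\ln(1/k_Fa)$.

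## I. Introduction

Photoemission experiments on ultracold fermions resolve single-particle excitations above the superfluid transition. They find broad peaks and dispersions that bend back toward negative energy [1–3]. These features bear on how a Fermi liquid turns into a gas of molecules.

Reichl and Mueller [4] studied this evolution at $T=1.1T_c$ in the non-self-consistent T-matrix approximation, building on Refs. [5–7]. They fitted the upper ($+$) and lower ($-$) branches of the spectral density to extract gaps $\Delta_\pm$, effective Fermi wave vectors $k_{L\pm}$ and lifetimes. They found that $k_{L+}$ vanishes near $1/k_Fa=0.3$ and that the inverse lifetimes reach values of order $E_F$. In the same approximation $k_{L-}$ vanishes at stronger coupling, which has been interpreted as the loss of a remnant Fermi surface [6]. Later calculations work self-consistently at real frequencies [8,9] or add further pairing fluctuations [10]. The virial expansion includes three-body physics exactly [11], but requires a small fugacity.

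In this paper we determine these quantities in the limit $k_Fa\to0^+$ at fixed $T/E_F$, where the gas remains degenerate and the errors can be controlled. The standard T-matrix schemes give the correct $T_c$ in this limit. We show that they do not give the correct lifetimes.

Several ingredients are known. The description of the gas as an atom-dimer mixture is standard [12]. The leading shape of the lower branch follows from the strong-coupling T-matrix [5], and its classical limit appears in Refs. [2,11]. Levinsen *et al.* [13] evaluated the second-order self-energy of an impurity at rest in a Bose gas. They found that it diverges at $T_c$ and left the critical region open. The new results here are:

- the upper-branch width in closed form at every momentum, Eqs. (15)–(17);
- the lower-branch line shape and width, including their exact first corrections, Eqs. (8) and (13);
- a closed-form threshold for the reappearance of $k_{L-}$, Eq. (11);
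- the leading-logarithm width at the critical point, Eq. (21).

Section II sets up the expansion. Section III derives the spectral density and extracts dispersions and lifetimes from it. Section IV discusses the consequences and the limits of the method.

## II. Atom-Dimer Expansion

We consider two equally populated spin states of mass $m$, with a zero-range interaction of scattering length $a>0$. The density is $k_F^3/3\pi^2$, $\epsilon_k=k^2/2m$, $E_F=\epsilon_{k_F}$ and $\hbar=k_B=1$. The spectral density is $A=-2\,\mathrm{Im}\,G$, and $\tau^{-1}$ denotes a full width at half maximum.

Two atoms form a dimer with binding energy $E_b=1/ma^2\gg E_F$. As usual for equal masses, we take larger bound clusters to be absent. (Reference [14] proves that no spin-balanced cluster lies below the energy of separated dimers.) Unpaired atoms are then suppressed by $e^{-E_b/2T}$, and the dimer density is $n_d=k_F^3/6\pi^2$.

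At momenta far below $1/a$, the grand-canonical Hamiltonian of atoms $f$ and dimers $b$ is

$$
K=\sum_{\mathbf k\sigma}(\epsilon_k-\mu)f^\dagger_{\mathbf k\sigma}f_{\mathbf k\sigma}+\sum_{\mathbf q}\Big(\frac{q^2}{4m}-2\mu-E_b\Big)b^\dagger_{\mathbf q}b_{\mathbf q}+\int d^3r\Big(g\,n_fn_b+\frac{g_d}{2}\,b^\dagger b^\dagger bb\Big). \tag{1}
$$

The renormalized couplings are $g=3\pi a_{ad}/m$ and $g_d=2\pi a_{dd}/m$. The exact few-body scattering lengths are $a_{ad}=1.179a$ [15] and $a_{dd}=0.60a$ [16]. Effective ranges, higher partial waves and three-particle terms are omitted. They shift energies by $O[(k_Fa)^3E_F]$ and change collision rates by a relative $O[(k_Fa)^2]$.

One can remove an atom either by taking an unpaired one or by breaking a dimer. The microscopic fermion operator is therefore

$$
a_{\mathbf k\uparrow}=f_{\mathbf k\uparrow}+\sqrt{8\pi a^3}\,Q_{\mathbf k},\qquad Q_{\mathbf k}=\frac1{\sqrt V}\sum_{\mathbf q}f^\dagger_{\mathbf q-\mathbf k\downarrow}b_{\mathbf q}. \tag{2}
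$$

The coefficient is the dimer wave function $\sqrt{8\pi/a}/(p^2+a^{-2})$ at $p=0$, with relative corrections $O[(k_Fa)^2]$. The two terms change the conserved number of $f$ particles in opposite directions, so they do not interfere. Thus $A=A_++A_-$, where $A_+$ comes from $f$ and $A_-$ from $Q$.

To first order in $g_d$, the dimers have the occupations

$$
n_q=\frac1{e^{\Omega_q/T}-1},\qquad \Omega_q=\frac{q^2}{4m}+\alpha T,\qquad n_d=\Big(\frac{mT}{\pi}\Big)^{3/2}\mathrm{Li}_{3/2}(z), \tag{3}
$$

where $z=e^{-\alpha}$ and $2\mu+E_b=2g_dn_d-\alpha T$. The fugacity reaches one at $T_0=0.218E_F$, and $T_c=T_0[1+O(k_Fa)]$. Until Sec. III C we stay outside the critical window $T-T_c\lesssim k_Fa\,T_c$ [17].

## III. Results

### A. Spectral Density

The upper branch is a narrow line with weight $1-O[(k_Fa)^2]$. To first order it lies at

$$
E_+(k)=\epsilon_k+\Delta_+,\qquad \Delta_+=gn_d-\mu=\frac{E_b}{2}+\frac{\alpha T}{2}+0.25\,k_Fa\,E_F. \tag{4}
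$$

The last term is $(g-g_d)n_d$.

For the lower branch we need the retarded correlator $\chi=\langle\!\langle Q_{\mathbf k};Q^\dagger_{\mathbf k}\rangle\!\rangle$. Acting on states with no unpaired atoms, the interaction $K_I$ in Eq. (1) gives

$$
[f^\dagger(\mathbf r)b(\mathbf r'),K_I]=f^\dagger(\mathbf r)\,[\,g_dn_b(\mathbf r')-g\,n_b(\mathbf r)\,]\,b(\mathbf r').
$$

We now apply Wick's theorem to the three dimer operators. The direct contractions, together with the exchange contraction of the $g_d$ term, give the shifts already contained in $\Omega_q$ and $E_+$. There is one further contraction, $-g\langle b^\dagger(\mathbf r)b(\mathbf r')\rangle f^\dagger(\mathbf r)b(\mathbf r)$. The uncontracted remainder has no overlap with $Q^\dagger$ in the free theory, so it first contributes at second order.

Write $\chi=V^{-1}\sum_{\mathbf q}\chi_{\mathbf q}$, with one term for each $\mathbf q$ in Eq. (2). The equation of motion is

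$$
[\omega+E_+(\mathbf q-\mathbf k)-\Omega_q]\,\chi_{\mathbf q}=n_q(1-g\chi).
$$

Hence, through first order,

$$
\chi=\frac{R}{1+gR},\qquad R=\int\frac{d^3q}{(2\pi)^3}\frac{n_q}{\omega+E_+(\mathbf q-\mathbf k)-\Omega_q+i0}. \tag{5}
$$

The same random-phase structure arises for fermion-boson bilinears in Bose-Fermi mixtures [18].

To evaluate $R$, define

$$
y=\frac{k}{\sqrt{mT}},\qquad x^2=\frac{\epsilon_k+\alpha T-\Delta_+-\omega}{T},\qquad \Phi(u)=-\ln\big(1-ze^{-u^2}\big). \tag{6}
$$

The denominator in Eq. (5) becomes $(\mathbf q-2\mathbf k)^2/4m-x^2T$. For $x^2>0$, the angular integral in $\mathrm{Im}\,R$ restricts $q/\sqrt{4mT}$ to lie between $|x-y|$ and $x+y$. The radial integral then gives

$$
-\mathrm{Im}\,R=\frac{m^2T}{2\pi k}\,[\Phi(x-y)-\Phi(x+y)].
$$

Analyticity in $\omega$ and decay at infinity fix the full function:

$$
R=\frac{m^2T}{2\pi^2k}\int_{-\infty}^{\infty}du\,\Phi(u)\left[\frac1{u-x+y+i0}-\frac1{u-x-y+i0}\right]. \tag{7}
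$$

The lower branch is therefore

$$
A_-=\frac{8a^3m^2T}{k}\,[\Phi(x-y)-\Phi(x+y)]\,\big\{1-2g\,\mathrm{Re}\,R+O[(k_Fa)^2]\big\}. \tag{8}
$$

Its total weight is $8\pi a^3n_d=(4/3\pi)(k_Fa)^3$, as Eq. (2) requires.

Equation (8) has a simple interpretation. The leading factor is the Doppler profile of the thermal dimers. The correction reflects their bunching: the atom left behind by a broken dimer starts out where other dimers are more likely to be, and it is repelled by them.

For comparison, the pair pole of the non-self-consistent T-matrix gives $\Sigma=(8\pi/m^2a)R$, with unshifted energies in $R$ [5]. Near the lower branch, $G\simeq-1/(E_b+\Sigma)$. This reproduces the form of Eq. (5), but with $g$ replaced by $g_B=8\pi a/m$. That is the Born value $a_{ad}=8a/3$ [12], so the first correction is too large by a factor of 2.3.

### B. Quasiparticle Dispersions and Lifetimes

We define $k_{L+}$ as the position of the minimum of the upper peak and $k_{L-}$ as that of the maximum of the lower peak. Equation (4) gives $k_{L+}=0$. The lower branch behaves differently.

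At leading order its peak satisfies $h(x-y)=h(x+y)$, where

$$
h(u)=-\tfrac12\Phi'(u)=\frac{u}{e^{u^2+\alpha}-1}.
$$

Let $\ell=\ln h$ and $w=1/(1-ze^{-u^2})$. Then $\ell'=1/u-2uw$ and $w'=-2uw(w-1)$. For $u>0$, $h$ has a single maximum $x_0$, determined by $2x_0^2=1-ze^{-x_0^2}$. The peak is consequently unique at each $k$. Evaluating $w$ at $x_0$ from here on, we have

$$
x_0^2=\frac1{2w},\qquad \ell''=-2(w+1),\qquad x_0\ell'''=6w-\frac2w. \tag{9}
$$

Expanding the peak condition for small $y$ gives $x=x_0-y^2\ell'''/6\ell''$. Equation (6) then yields

$$
E_-(k)=-\Delta_-+\frac{2+3w-3w^2}{6w(w+1)}\,\frac{k^2}{m}+O(k^4),\qquad \Delta_-=\Delta_++(x_0^2-\alpha)T. \tag{10}
$$

The fugacity $z=(1-1/w)e^{1/2w}$ increases monotonically with $w$. Near $T_0$ we have $w\to\infty$ and $x_0^2-\alpha\simeq-2\alpha^2$. The branches are then mirror images at small $k$, in line with the relation $\Delta_+\approx\Delta_-$ found in Ref. [4].

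On heating, the curvature in Eq. (10) changes sign exactly once, at

$$
w^*=\frac{3+\sqrt{33}}{6},\qquad z^*=0.4423,\qquad \frac{T^*}{T_0}=\left[\frac{\zeta(3/2)}{\mathrm{Li}_{3/2}(z^*)}\right]^{2/3}=2.88. \tag{11}
$$

For $T>T^*$ the peak rises at small $k$, while at large $k$ it falls as $-\epsilon_k$. Hence $k_{L-}>0$.

In the classical limit the peak condition is $x=y\coth\theta$, with $\theta=2xy$. Up to a constant, $E_-/T=(\theta/4)(\tanh\theta-2\coth\theta)$, which is largest at $\theta=1.005$. Since $y^2=(\theta/2)\tanh\theta$, we obtain $k_{L-}=0.62\sqrt{mT}$. The maximum is shallow, lying $0.034T$ above the value at $k=0$.

We turn to the lifetimes, beginning with the lower branch. At $k=k_F$ and $T\approx T_0$ we have $y\approx3$, so $\Phi(x+y)$ is negligible. With $u=x-y$, Eqs. (7) and (8) give

$$
A_-\propto\Phi(u)\,[1+\lambda\mathcal H(u)],\qquad \lambda=\frac{3a_{ad}mT}{\pi k},\qquad \mathcal H(u)=\mathcal P\!\!\int\frac{\Phi(v)\,dv}{u-v}. \tag{12}
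$$

We have dropped $\mathcal H(u+2y)$, whose variation across the line is smaller by a factor of order $y^{-2}$.

The function $\Phi$ falls to half its height at $u=\pm u_h$, where $u_h^2=\ln(1+\sqrt{1-z})$. Because $\mathcal H$ is odd, it leaves the height unchanged at first order and moves both half-maximum points by the same amount $\delta$. Converting from $x$ to $\omega$ gives

$$
\tau_-^{-1}=4T(y+\delta)\sqrt{\ln\big(1+\sqrt{1-z}\big)},\qquad \delta=\lambda\,\frac{\Phi(u_h)\mathcal H(u_h)}{|\Phi'(u_h)|}. \tag{13}
$$

At $T=1.1T_0$ and $k=k_F$ we have $\alpha=0.0105$, $u_h=0.312$, $y=2.89$, $\lambda=0.135\,k_Fa$ and $\Phi/|\Phi'|=0.416$. For small $u$ and $\alpha$,

$$
\mathcal H(u)\simeq2\pi\arctan(u/\sqrt\alpha)+2\sqrt\pi\,\zeta(1/2)\,u,
$$

so $\mathcal H(u_h)=6.3$. The result is $\tau_-^{-1}(k_F)=0.86\,(1+0.12\,k_Fa)E_F$.

The upper branch acquires its width at second order, from the on-shell self-energy

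$$
\Sigma_2(k)=g^2\int\frac{d^3p\,d^3p'}{(2\pi)^6}\frac{n_p(1+n_{p'})}{\epsilon_k+\Omega_p-\Omega_{p'}-\epsilon_{\mathbf k+\mathbf p-\mathbf p'}+i0}. \tag{14}
$$

The vacuum divergence of the real part is absorbed into $g$, and $\tau_+^{-1}=-2\,\mathrm{Im}\,\Sigma_2$.

Let $\mathbf q=\mathbf p'-\mathbf p$, and resolve all vectors along and perpendicular to $\mathbf q$. Energy conservation requires $p_\parallel=2k_\parallel-3q/2$. Measure momenta in units of $q_T=\sqrt{4mT}$ by setting $p_\parallel=q_Tu$, $p'_\parallel=q_Tu'$ and $p_\perp^2=q_T^2s$. Then $q=q_T(u'-u)$ and $k_\parallel/k=(3u'-u)/2y$, and the Jacobian is $dq\,d(k_\parallel/k)=q_T\,du\,du'/y$. We find

$$
\tau_+^{-1}(k)=\frac{\gamma}{y}\,(I_1+I_2),\qquad \gamma=\frac{18}{\pi}\,m\,a_{ad}^2T^2, \tag{15}
$$

$$
I_1+I_2=\int_{u'>u}du\,du'\,(u'-u)\,\Theta(2y-|3u'-u|)\int_0^\infty ds\,N(u^2+s)\,[1+N(u'^2+s)],
$$

where $N(t)=1/(e^{t+\alpha}-1)$.

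In the spontaneous term $I_1$, the $s$ integral gives $\Phi(u)$ and the $u'$ integral is elementary:

$$
I_1=\frac29\int_{-\infty}^{\infty}du\,\Phi(u)\,(y-u)|y-u|. \tag{16}
$$

In the stimulated term $I_2$, we expand the two Bose functions in powers $z^j$ and $z^l$. The $s$ integral gives $1/(j+l)$. The variables $X=u'-u$ and $Y=3u'-u$ are then jointly Gaussian, with variances $(j+l)/2jl$ and $(9j+l)/2jl$ and correlation coefficient

$$
\rho=\frac{3j+l}{\sqrt{(j+l)(9j+l)}}.
$$

One integration by parts in $X$ evaluates $\langle|X|\,\Theta(2y-|Y|)\rangle$ and gives

$$
I_2=\frac{\sqrt\pi}{2}\sum_{j,l\ge1}\frac{z^{j+l}}{jl\sqrt{j+l}}\Big[\mathrm{erf}\big(y\sqrt{j+l}\big)-\rho\,e^{-4jly^2/(9j+l)}\,\mathrm{erf}\big(\rho y\sqrt{j+l}\big)\Big]. \tag{17}
$$

Up to terms of order $e^{-2y^2/5}$, these expressions reduce to

$$
\tau_+^{-1}(k)=4\pi a_{ad}^2n_d\frac km\left[1+\frac{T}{4\epsilon_k}\,\frac{\mathrm{Li}_{5/2}(z)+9S(z)}{\mathrm{Li}_{3/2}(z)}\right],\qquad S=\frac12\sum_{j,l\ge1}\frac{z^{j+l}}{jl\sqrt{j+l}}. \tag{18}
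$$

The prefactor is the collision rate against dimers at rest. For small $\alpha$,

$$
S\simeq4.68+2\sqrt{\pi\alpha}\,(\ln\alpha-0.614)-1.67\alpha.
$$

At $T=1.1T_0$ we have $S=2.78$, $\mathrm{Li}_{5/2}=1.317$ and $\mathrm{Li}_{3/2}=2.264$. The bracket at $k_F$ is then 1.70, almost all of the enhancement coming from Bose stimulation. Thus

$$
\tau_+^{-1}(k_F)=1.0\,(k_Fa)^2E_F\,[1+O(k_Fa)]. \tag{19}
$$

Neither standard T-matrix scheme gives this value. In the non-self-consistent scheme, the pair pole cannot supply on-shell damping at $\omega\simeq E_b/2$. Only collisions with unpaired atoms remain, so the width is exponentially small [5]. In the self-consistent scheme, the internal fermion line includes the lower branch. Its weight $8\pi a^3$ multiplies the pair residue $8\pi/m^2a$ to give Eq. (14) with $g^2$ replaced by $g_B^2$. The width is then too large by $(8/3)^2/1.179^2=5.1$.

### C. The Critical Point

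At $T_c$ the slow dimers form a classical field, with $n_q\simeq4mT/q^2$. Each additional power of $g$ or $g_d$ then brings a factor $q_G/q$, where $q_G=mTa$ [17]. At $k\sim k_F$ the rate (18) is dominated by thermal momenta. It remains valid at $z=1$, where it gives $1.1\,(k_Fa)^2E_F$.

At $k=0$, however, Eq. (14) is logarithmically divergent. To extract the logarithm, set $\mathbf p,\mathbf p'=\mathbf P\mp\mathbf q/2$ and $P_\parallel=-q\xi/2$. The denominator is $q^2(\xi-2)/4m$, and

$$
\int\frac{d^2P_\perp}{p^2p'^2}=\frac{2\pi F(\xi)}{q^2\xi},\qquad F(\xi)=\ln\left|\frac{1+\xi}{1-\xi}\right|.
$$

Using $\mathcal P\!\int d\xi\,F(\xi)/(\xi-c)=\pi^2\Theta(1-|c|)$ at $c=0$ and $c=2$, we obtain

$$
\Sigma_2=\frac{2\gamma}{\pi}\int\frac{dq}{q}\int\frac{F(\xi)\,d\xi}{\xi(\xi-2+i0)}=-\gamma\,(\pi+i\ln3)\int^{q_T}\frac{dq}{q}. \tag{20}
$$

The lower limit is fixed by the decay itself. Consider the linked-cluster expansion of $\ln G(k=0,t)$. Its second-order term is $-it\Sigma_2$, cut off at $q\sim\sqrt{m/t}$. Let $L=\ln(1/k_Fa)$. This term reaches order one at $t\sim1/\gamma L$. At that time the cutoff is $q\sim q_G\sqrt L$, which lies *outside* the strongly coupled range $q\lesssim q_G$.

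Higher terms carry extra factors of $q_G/q$ and are dominated by the cutoff. A term of order $r\ge3$ with no logarithmic subdiagram scales as $(\gamma t)^{r/2}\sim L^{-r/2}$. Inserting logarithmic subdiagrams into any term multiplies it by powers of $\gamma Lt\sim1$. All corrections to $\ln G$ are therefore $O(1/L)$, and the integral in Eq. (20) equals $L+O(\ln L)$.

To leading logarithmic accuracy the line is a Lorentzian, displaced by $-\pi\gamma L$, with width

$$
\tau_+^{-1}(0)=2\gamma L\ln3=0.42\,(k_Fa)^2E_F\ln\frac1{k_Fa}. \tag{21}
$$

For $q_G\sqrt L\ll k\ll q_T$, the logarithm is $\ln(q_T/k)$ instead. The shift steepens the dispersion there, so it creates no minimum at finite $k$. For $k\lesssim q_G\sqrt L$, the width exceeds the kinetic energy.

For the lower branch we have only a scaling argument. At $k\sim k_F$ the profile is still $\Phi(u)=\int_{q_T|u|}^\infty q\,n_q\,dq/2mT$, now with the interacting $n_q$. Below $q_G$ this crosses over to $n_q\propto q^{-2+\eta}$, with $\eta\approx0.04$. The peak height is then $2L$ plus a constant, while the wings are $-2\ln|u|$. This implies $\tau_-^{-1}\propto(k_Fa)^{1/2}E_F$. We have not determined the prefactor, and the small value of $\eta$ makes the approach to this law very slow.

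## IV. Discussion and Conclusions

These results sharpen both diagnostics used in Ref. [4] for the breakdown of Fermi liquid theory.

First, a width of order $E_F$ is not specific to unitarity. At fixed $T/T_c>1$, the lower branch keeps such a width arbitrarily far into the BEC regime, where collisions are rare. Its origin there is Doppler broadening. The collision rate appears in the upper branch, where it falls as $(k_Fa)^2$. At $T_c$ it is logarithmically enhanced at small momentum, so the bottom of the band has no well-defined quasiparticles however small $k_Fa$ is.

Second, a nonzero $k_{L-}$ does not by itself establish a remnant Fermi surface. Above $T^*$ the lower branch has a maximum at finite momentum, although every occupation number is $O[(k_Fa)^3]$. This complements earlier cautions that back-bending at large momentum follows from the contact [19], and that pseudogap-like spectra occur in hot two-dimensional gases [20].

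The derivations rest on perturbation theory and power counting, and are controlled only for $k_Fa\ll1$. They do not extend to the window $|1/k_Fa|\lesssim0.5$ studied in Ref. [4], and they do not locate the thresholds found there. They do fix the limits that any theory of the whole crossover must reach. Equation (19) is a particularly direct test, since it requires the full three-body amplitude. Equation (13) can be tested by photoemission in a box trap, and it contains no adjustable parameter once the temperature is known.
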